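\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diam}{diam}

\title[Sharp stability of supports in the BBL inequality]{Sharp stability of supports in the Borell--Brascamp--Lieb inequality, without concavity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p>0$ we show that replacing two near extremizers of the Borell--Brascamp--Lieb inequality by their $p$-concave envelopes increases the deficit by at most a constant factor. We deduce estimates for the measure, the relative asymmetry and the Hausdorff distance of the supports. They require no concavity, and all their exponents are optimal. An application to torsional rigidity is given.
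\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$, $0<p<\infty$ and $0<\lambda<1$, and let $u_0,u_1:\R^n\to[0,\infty)$ be Borel functions with
$$0<I_i=\int_{\R^n}u_i\,dx<\infty,\qquad i=0,1.$$
We call $\Omega_i=\{u_i>0\}$ the support of $u_i$, and we set
$$\Omega_\lambda=(1-\lambda)\Omega_0+\lambda\Omega_1,\qquad s=1/p,\qquad N=n+s.$$
For $a,b,q>0$ let $\M_q(a,b;\lambda)=((1-\lambda)a^q+\lambda b^q)^{1/q}$. A non-negative integrable function $h$ is \emph{admissible} if
\begin{equation}\label{adm}
h((1-\lambda)x+\lambda y)\ge\M_p(u_0(x),u_1(y);\lambda)\qquad\text{for all }x\in\Omega_0,\ y\in\Omega_1 .
\end{equation}
Our subject is the following case of the Borell--Brascamp--Lieb inequality \cite{Bo1,BL}.

\begin{thm}[BBL inequality]\label{bbl}
If $h$ is admissible, then
$$\delta:=\frac{\int h\,dx}{\M_{1/N}(I_0,I_1;\lambda)}-1\ \ge\ 0 .$$
\end{thm}

We ask what a small \emph{deficit} $\delta$ says about the supports. Given bounded sets $E,F$ of positive measure, let $E',F'$ be their homothetic copies of measure one with centroid at the origin. Put
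$$A(E,F)=\inf_{x\in\R^n}|E'\triangle(x+F')|,\qquad H_0(E,F)=H(E',F'),$$
where $H$ is the Hausdorff distance. We abbreviate
$$A=A(\Omega_0,\Omega_1),\qquad H_0=H_0(\Omega_0,\Omega_1),\qquad \tilde d=\max_{i=0,1}\frac{\diam\Omega_i}{|\Omega_i|^{1/n}}.$$

Ghilli and Salani \cite{GS} studied this question when $u_0,u_1$ are \emph{$p$-concave}, that is, when $\Omega_i$ is convex and $u_i^p$ is concave on it. Their main theorem \cite[Theorem 4.1]{GS} and its two consequences \cite[Theorems 1.2 and 1.3]{GS} give, for small $\delta$,
\begin{equation}\label{gs}
\frac{|\Omega_\lambda|}{\M_{1/n}(|\Omega_0|,|\Omega_1|;\lambda)}\le1+C\delta^{\frac p{p+1}},\qquad
\delta\ge cA^{\frac{2(p+1)}p},\qquad \delta\ge cH_0^{\frac{(n+1)(p+1)}p}.
\end{equation}

Later work has concentrated on the $L^1$ distance between the functions. Rossi and Salani \cite{RS} proved $L^1$ stability without concavity. Figalli, van Hintum and Tiba settled the stability of the Brunn--Minkowski inequality in \cite{FHT1}, and obtained the optimal $L^1$ rate $\sqrt\delta$ for the BBL inequality in \cite{FHT2}. Machado and Ramos \cite{MR} gave a simpler proof for $p=0$. These results do not settle the question of the supports. A boundary layer of width $r$ may carry a mass of order only $r^{1+1/p}$, so the rate $\sqrt\delta$ leads back to the exponent of $A$ in \eqref{gs}.

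We remove the concavity assumption from all three estimates in \eqref{gs} and find the best exponent in each. The data $\lambda,I_0,I_1$ enter the constants only through
$$\theta=\min\{\lambda_*,1-\lambda_*\},\qquad \lambda_*=\frac{\lambda I_1^{1/N}}{(1-\lambda)I_0^{1/N}+\lambda I_1^{1/N}} .$$
We write $\co$ for the convex hull.

\begin{thm}\label{general}
There are $c,C>0$, depending only on $n,p,\theta$, such that if $h$ is admissible and $\delta\le c$, then $\Omega_0,\Omega_1$ are bounded and
\begin{align}
|\co\Omega_\lambda|&\le\M_{1/n}(|\Omega_0|,|\Omega_1|;\lambda)\big(1+C\delta^{\frac p{p+1}}\big),\label{vol}\\
\delta&\ge c\,A^{\max\{2,\,1+1/p\}},\label{asym}\\
\delta&\ge c\,(H_0/\tilde d)^{\,n+1/p}.\label{haus}
\end{align}
For every $n\ge2$ and $p>0$ the three exponents are optimal, even among $p$-concave functions.
\end{thm}

For $p$-concave functions we also control the dependence on $\theta$, and the last two estimates need no smallness assumption.

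\begin{thm}\label{concave}
There are $c,C>0$, depending only on $n$ and $p$, such that if $u_0,u_1$ are $p$-concave and $h$ is admissible, then
\begin{equation}\label{conc1}
\delta\ge c\,\theta A^{\max\{2,\,1+1/p\}},\qquad \delta\ge c\,\theta\,(H_0/\tilde d)^{\,n+1/p}.
\end{equation}
If moreover $\delta\le c\theta$, then
\begin{equation}\label{conc2}
|\Omega_\lambda|\le\M_{1/n}(|\Omega_0|,|\Omega_1|;\lambda)\big(1+C\theta^{\frac1{p+1}}\delta^{\frac p{p+1}}\big).
\end{equation}
\end{thm}

\begin{rem}
It is argued in \cite[Remark 2]{GS} that such estimates need $p$-concavity, because a support can be changed drastically at almost no cost in $L^1$. The cost, however, appears in $h$. However small $u_0(x)>0$ is, \eqref{adm} forces $h((1-\lambda)x+\lambda y)\ge\lambda^su_1(y)$ for all $y$.
\end{rem}

\begin{rem}
Some smallness is needed in \eqref{vol}. If $Q$ is a cube, $u_1=\chi_Q$, $u_0=\chi_{Q\cup\{x_0\}}$ and $h=\chi_{\Omega_\lambda}$, then $\delta=\lambda^n$ for all distant $x_0$. The proof of Theorem \ref{general} applies equally to the closed supports $\overline{\Omega_i}$. Unlike \cite{GS}, we do not compute the constants.
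\end{rem}

The passage from Theorem \ref{concave} to Theorem \ref{general} rests on our main result, Theorem \ref{main}. It states that, for small $\delta$, the $p$-concave envelopes $\hat u_0,\hat u_1$ have deficit at most $C\delta$ and satisfy
\begin{equation}\label{lin}
\int(\hat u_i-u_i)\,dx\le C\delta I_i,\qquad i=0,1.
\end{equation}
For comparison, \cite[Theorem 1.6]{FHT2} places $u_0$ and $u_1$ within $C\sqrt\delta$ of a common $p$-concave function. A linear bound is obtained in \cite[Theorem 1.17]{FHT2} when $u_0=u_1$, for a $p$-concave function that need not be a majorant. Both of those results also cover $-1/n<p\le0$, where \eqref{lin} is false \cite[Remark 1.18]{FHT2}.

When $s$ is an integer, one can lift $u_i$ to a set in $\R^{n+s}$ as in \cite{Kl,RS}. In that case \eqref{lin} follows directly from \cite{FHT1}, and the exponent of $H_0$ in \eqref{conc1} is the one in Diskant's theorem \cite{Di} for the lifted bodies. For general $s$ we apply \cite{FHT1} to truncations of the functions at all dyadic heights, and then reassemble the convex hulls. Cutting by heights is also used, for the $L^1$ problem, in \cite{FHT2,MR}. Theorem \ref{concave} and the next theorem do not depend on \cite{FHT1}.

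As an application, consider the torsional rigidity $\tau(\Omega)=\int_\Omega u\,dx$, where $\Delta u=-2$ in $\Omega$ and $u=0$ on $\partial\Omega$. Borell \cite{Bo2} proved a Brunn--Minkowski inequality for $\tau$, and \cite[Theorem 1.4]{GS} adds remainders of order $A^6$ and $H_0^{3(n+1)}$.

\begin{thm}\label{torsion}
Let $\Omega_0,\Omega_1$ be non-empty bounded open convex sets, and define $\theta$ with $I_i=\tau(\Omega_i)$. Then, with $c=c(n)>0$,
$$\frac{\tau(\Omega_\lambda)}{\M_{\frac1{n+2}}(\tau(\Omega_0),\tau(\Omega_1);\lambda)}\ge1+c\,\theta\max\Big\{\frac{A^2}{\log^2(4/A)},\ \Big(\frac{H_0}{\tilde d}\Big)^{n+2}\Big\}.$$
\end{thm}

We do not know whether the logarithm can be removed.

Section 2 collects preliminaries. Section 3 proves Theorem \ref{bbl} in a form that records where the deficit is located. Section 4 contains the main result. Theorems \ref{general} and \ref{concave} are proved in Section 5, and Theorem \ref{torsion} in Section 6.

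\section{Notation and preliminaries}

The letters $c,C$ denote positive constants that may change from line to line, and $B$ is the open unit ball of $\R^n$.

\subsection{Convolutions and envelopes}
For functions $g_i>0$ on $\Omega_i$, let
$$(g_0\star g_1)(z)=\sup\{(1-\lambda)g_0(x)+\lambda g_1(y):x\in\Omega_0,\ y\in\Omega_1,\ z=(1-\lambda)x+\lambda y\}$$
on $\Omega_\lambda$, and $g_0\star g_1=0$ elsewhere. For Borel data its superlevel sets are analytic, so it is measurable. We always write $f_i=u_i^p$. The smallest function satisfying \eqref{adm} is $u_\lambda=(f_0\star f_1)^s$. It is $p$-concave if $u_0,u_1$ are. Replacing $h$ by $u_\lambda$ does not increase $\delta$.

We have $h\ge\lambda^su_1(y)$ on $(1-\lambda)\Omega_0+\lambda y$, and symmetrically. So if an admissible $h$ exists, then $u_i$ is bounded and $|\Omega_i|<\infty$. In particular $\Omega_i$ is bounded if it is convex.

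The \emph{$p$-concave envelope} $\hat u$ of a bounded function $u\ge0$ vanishes outside $\co\{u>0\}$. On that set, $\hat u(x)^p$ is the supremum of $\sum\alpha_ju(x_j)^p$ over all convex combinations $x=\sum\alpha_jx_j$ with $u(x_j)>0$. The identity
$$(1-\lambda)\sum_j\alpha_jx_j+\lambda\sum_l\beta_ly_l=\sum_{j,l}\alpha_j\beta_l\big((1-\lambda)x_j+\lambda y_l\big)$$
shows that $\hat u_\lambda$ satisfies \eqref{adm} for the pair $\hat u_0,\hat u_1$.

\subsection{Normalizations}\label{norm}
Let $r_i=I_i^{1/N}$ and $r=(1-\lambda)r_0+\lambda r_1$. The functions $r_i^{-s}u_i(r_i\,\cdot)$ have integral one, and $r^{-s}h(r\,\cdot)$ is admissible for them with parameter $\lambda_*$ and the same deficit. All our statements are invariant under this change. So we may assume
\begin{equation}\label{unit}
I_0=I_1=1,\qquad \int h=1+\delta,\qquad \theta=\min\{\lambda,1-\lambda\}.
\end{equation}
We may translate $u_0$ and $u_1$ separately, translating $h$ accordingly. We may also replace each of the three functions $w$ by $|\det L|\,w\circ L$, with $L$ linear and invertible. This preserves \eqref{unit}, $A$ and ratios of measures. Its effect on $H_0$ is handled by \eqref{H0} below.

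\subsection{Convex sets}
Both $A(\cdot,\cdot)$ and $H_0(\cdot,\cdot)$ satisfy the triangle inequality. Moreover $A\le2$ and $H_0\le2\tilde d$. If $K$ is convex, dilating it about one of its points until it has measure $|E|$ shows that
\begin{equation}\label{Asym}
A(E,K)\le2|E\triangle K|/|E| .
\end{equation}
If $E,F\subset RB$ have measure at least $1/R$, and $L$ is linear and invertible, then
\begin{equation}\label{H0}
H_0(LE,LF)\le C(n,R)\,\frac{\diam LE}{|LE|^{1/n}}\,\big(H(E,F)+|E\triangle F|\big).
\end{equation}
Indeed, the measures and centroids of $E$ and $F$ differ by at most $C|E\triangle F|$, so $H_0(E,F)\le C(H(E,F)+|E\triangle F|)$. Applying $L$ multiplies $H_0$ by at most $\|L\||\det L|^{-1/n}$. Finally $\diam LE\ge c\|L\|$, because $E$ has width at least $c$ in every direction.

A convex set $K$ is in \emph{John position} if $B\subset K\subset n\overline B$. Every bounded convex set with interior points has such an affine image.

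\begin{lem}\label{john}
Let $u$ be $p$-concave with $\int u\ge1$, and let $K=\{u>0\}$ be in John position. Write $d$ for the distance to $\partial K$, and $B_{z,t}=(1-t)z+\frac t2B$. For $z\in\overline K$ and $0<t\le1$, with constants depending on $n,p$,
$$u\ge c\,d^s\text{ in }K,\quad |K\cap\{d\le t\}|\le Ct,\quad d((1-t)z)\ge t,\quad u\ge ct^s\text{ in }B_{z,t}.$$
\end{lem}

\begin{proof}
Since $|K|\le C$, there is $z_0$ with $u(z_0)\ge c$. Concavity of $u^p$ along the rays from $z_0$ gives $u^p\ge u(z_0)^pd/(2n)$. The inclusion $(1-t)\overline K+tB\subset\overline K$ gives the second and third assertions, and the fourth follows.
\end{proof}

\subsection{The Brunn--Minkowski inequality}
We use two stability theorems.

\begin{prop}[\cite{FMP}]\label{fmp}
If $K_0,K_1\subset\R^m$ are convex sets of measure one and $|\frac12(K_0+K_1)|\le1+\gamma$, then $A(K_0,K_1)\le C(m)\sqrt\gamma$.
\end{prop}

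\begin{prop}[{\cite[Theorem 1.4]{FHT1}}]\label{fht}
There are $c,C>0$, depending only on $m$ and $\lambda$, with the following property. If $E_0,E_1\subset\R^m$ are measurable sets of measure one and $|(1-\lambda)E_0+\lambda E_1|\le1+\gamma$ with $\gamma\le c$, then
$$|\co E_0\setminus E_0|+|\co E_1\setminus E_1|\le C\gamma .$$
\end{prop}

We also need a form of Bonnesen's classical refinement \cite{BF}. Let $w$ be admissible for $w_0,w_1$ with $p=1$ and $\lambda=1/2$, and let $m_i=|\{w_i>0\}|$. Then
\begin{equation}\label{bonn}
\int w\ge\frac{\sqrt{m_0m_1}}2\Big(\frac1{m_0}\int w_0+\frac1{m_1}\int w_1\Big).
\end{equation}
To see this, apply the Brunn--Minkowski inequality to superlevel sets. For the decreasing rearrangements it gives $2w^*(t\sqrt{m_0m_1})\ge w_0^*(tm_0)+w_1^*(tm_1)$ when $0<t<1$. Now integrate in $t$.

\section{A proof of Theorem \ref{bbl}}

The transport proof of the BBL inequality goes back to McCann \cite{Mc2}; see \cite{BK} for its use in estimating the deficit. We write it in Minty's parametrization of a monotone graph (see \cite{AA}). The maps involved are then globally Lipschitz. Constants in this section and the next depend on $n,p,\lambda$, unless stated otherwise.

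\begin{prop}\label{transport}
Let $I_0=I_1=1$, let $h$ be admissible with $\{h>0\}=\Omega_\lambda$, and put $f=h^p$. There are $(1/\theta)$-Lipschitz maps $X,Y:\R^n\to\R^n$ with $(1-\lambda)X+\lambda Y=\mathrm{id}$, and a probability density $\rho$, such that $X$ and $Y$ push $\rho$ forward to $u_0$ and $u_1$ respectively, and
\begin{equation}\label{MA}
\rho=u_0(X)\det DX=u_1(Y)\det DY\le h\qquad\text{a.e.}
\end{equation}
The function $e=1-\rho/h\in[0,1]$, defined on $\Omega_\lambda$, has the following properties.
\begin{enumerate}
\item[(i)] $\int he=\delta$.
\item[(ii)] $|D(Y-X)|\le C\sqrt e$ a.e.\ in $\Omega_\lambda$.
\item[(iii)] Almost everywhere in $\{\rho>0\}$, the ratios $\xi=f_0(X)/f$ and $\eta=f_1(Y)/f$ satisfy
$$|\xi-1|+|\eta-1|\le C\sqrt e,\qquad 0\le1-(1-\lambda)\xi-\lambda\eta\le Ce .$$
\item[(iv)] $|\Omega_0|^{1-\lambda}|\Omega_1|^\lambda\ge\int_{\Omega_\lambda}(1-e)$.
\end{enumerate}
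\end{prop}

By \S\ref{norm}, the inequality $\rho\le h$ for $h=u_\lambda$ implies Theorem \ref{bbl}.

\begin{proof}
By \cite{Mc1} there are a lower semicontinuous convex function $\varphi$ and a coupling $\pi$ of $u_0\,dx$ and $u_1\,dy$ concentrated on the graph of $\partial\varphi$. Let $X$ be the gradient of the Legendre transform of $(1-\lambda)|x|^2/2+\lambda\varphi$, and let $Y(z)=(z-(1-\lambda)X(z))/\lambda$. Then $(X,Y)$ is the inverse of the map $(x,y)\mapsto(1-\lambda)x+\lambda y$ from the graph of $\partial\varphi$ onto $\R^n$. Both maps are Lipschitz. Almost everywhere, $DX$ and $DY$ are symmetric and non-negative, with $(1-\lambda)DX+\lambda DY=\mathrm{Id}$.

Let $\mu$ be the image of $\pi$ under $(x,y)\mapsto(1-\lambda)x+\lambda y$. Then $X,Y$ push $\mu$ to $u_0,u_1$. The fibre $X^{-1}(x)=(1-\lambda)x+\lambda\partial\varphi(x)$ has at most one point for a.e.\ $x$. So for compact $E$ the area formula gives
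$$\int_Eu_0(X)\det DX=\int_{X(E)}u_0=\mu\big(X^{-1}(X(E))\big)=\mu(E).$$
The same holds for $Y$, using $\varphi^*$. Thus $\mu$ has a density $\rho$ satisfying the equalities in \eqref{MA}.

At a.e.\ point of $\{\rho>0\}$ we have $X\in\Omega_0$ and $Y\in\Omega_1$. Let $\xi_j,\eta_j>0$, $1\le j\le n$, be the eigenvalues of $DX,DY$ in a common eigenbasis, and set $\xi_0=\xi$, $\eta_0=\eta$. Then $(1-\lambda)\xi_j+\lambda\eta_j\le1$ for all $j$; for $j=0$ this is \eqref{adm}. Hence $\gamma_j=\xi_j^{1-\lambda}\eta_j^\lambda\le1$. Taking the weighted geometric mean of the two expressions for $\rho$ gives
$$\rho/h=\gamma_0^s\gamma_1\cdots\gamma_n\le1 .$$
This proves \eqref{MA} and (i). It also shows that $\gamma_j\ge(1-e)^{\max\{1,p\}}\ge1-Ce$.

On $(0,1/\theta]$ we have $\log t\le t-1-c(t-1)^2$, so $(\xi_j-1)^2+(\eta_j-1)^2\le-C\log\gamma_j$. The left side is bounded, and is therefore at most $C(1-\gamma_j)\le Ce$. Also $1-(1-\lambda)\xi-\lambda\eta\le1-\gamma_0\le Ce$. This gives (iii), and (ii) on $\{\rho>0\}$. On the rest of $\Omega_\lambda$ we have $e=1$, and (ii) is the Lipschitz bound.

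Finally $|\Omega_0|=\int_{\{\rho>0\}}\rho/u_0(X)=\int_{\{\rho>0\}}(1-e)\xi^{-s}$, and likewise for $\Omega_1$. H\"older's inequality and $\gamma_0\le1$ give (iv).
\end{proof}

\section{The main result}

\begin{thm}\label{main}
There are $c,C>0$, depending only on $n,p,\theta$, such that if $h$ is admissible and $\delta\le c$, then $\Omega_0,\Omega_1$ are bounded and
$$\int\hat u_\lambda\le(1+C\delta)\,\M_{1/N}(I_0,I_1;\lambda),\qquad \int(\hat u_i-u_i)\le C\delta I_i\quad(i=0,1).$$
\end{thm}

The linear rate is optimal: take $u_1=h=\chi_B$, and obtain $u_0$ by making a small hole in $B$.

We begin with two geometric lemmas. The first extends Proposition \ref{fht} from the summands to their sum. Its proof uses Gromov's parametrization of a sum of convex sets by a sum of gradient maps \cite{Gr}; see also \cite{ADM}.

\begin{lem}\label{sum}
In Proposition \ref{fht}, let $E_0,E_1$ be Borel and $S=(1-\lambda)E_0+\lambda E_1$. After adjusting $c(m,\lambda)$ and $C(m,\lambda)$, the set $S$ is bounded and $|\overline{\co}\,S\setminus S|\le C\gamma$.
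\end{lem}

\begin{proof}
The sets $P_i=\overline{\co}\,E_i$ have finite positive measure, so they are compact. Hence $P=\overline{\co}\,S=(1-\lambda)P_0+\lambda P_1$ is compact. Let
$$\phi_i(w)=\log\int_{P_i}\exp(w\cdot x)\,dx,\qquad \phi=(1-\lambda)\phi_0+\lambda\phi_1 .$$
These functions are smooth with positive definite Hessians, and $\nabla\phi_i\in P_i$. At infinity $\phi(w)=\max_{z\in P}w\cdot z+o(|w|)$, so $\phi(w)-w\cdot z$ has a minimum whenever $z\in\operatorname{int}P$. Thus $\nabla\phi$ is a diffeomorphism onto $\operatorname{int}P$, and $\sigma=|P|^{-1}\det D^2\phi$ is a positive probability density on $\R^m$.

Let $R_i$ be the gradient of a convex function pushing $\sigma$ to $\chi_{E_i}$. On a Borel set of full measure, to which we restrict attention, $R_i$ is differentiable, $R_i\in E_i$ and $\det DR_i=\sigma$ \cite{Mc1,Mc2}. Put
$$T_i=\tfrac12(\nabla\phi_i+R_i),\qquad T=(1-\lambda)T_0+\lambda T_1 .$$
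These maps are strictly monotone, hence injective. We have $T_i\in P_i$ and $\det DT_i\ge2^{-m}\sigma$. By the area formula, the set $\{T_i\notin E_i\}$ has $\sigma$-measure at most $2^m|P_i\setminus E_i|$. So $G=\{T_0\in E_0,\ T_1\in E_1\}$ satisfies $\int_G\sigma\ge1-C\gamma$. By the concavity of $\log\det$,
$$\det DT\ge(\det D^2\phi)^{1/2}(\det DR_0)^{(1-\lambda)/2}(\det DR_1)^{\lambda/2}=|P|^{1/2}\sigma .$$
Since $T(G)\subset S$, we obtain $1+\gamma\ge|P|^{1/2}(1-C\gamma)$. Thus $|P|\le1+C\gamma$, while $|S|\ge1$.
\end{proof}

For $K\subset\R^n\times\R$ write $K(t)=\{x:(x,t)\in K\}$. The second lemma bounds the effect that adding high points to a convex hull has on its low sections.

\begin{lem}\label{glue}
Let $K\subset\R^n\times[0,b]$ and $U\subset\R^n\times[b,\infty)$ be non-empty compact convex sets, with $K(t)\ne\emptyset$ for $0\le t\le b$. Let $K'=\co(K\cup U)$. For $0\le t<t'<b$,
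$$|K'(t)\setminus K(t)|\le\Big(\frac{b-t}{b-t'}\Big)^n|K'(t')\setminus K(t')| .$$
\end{lem}

\begin{proof}
Let $L=K'(b)$, write $t'=(1-\kappa)t+\kappa b$, and set
$$Q=(1-\kappa)K(t)+\kappa L,\qquad Q'=(1-\kappa)K'(t)+\kappa L .$$
Then $Q\subset Q'\subset K'(t')$. Expanding in mixed volumes and using their monotonicity, we get $|Q'\setminus Q|\ge(1-\kappa)^n|K'(t)\setminus K(t)|$. So it suffices to prove that $Q'\cap K(t')\subset Q$.

Fix a direction, and let $\phi(r)$, $\tilde\phi(r)$, $\ell$ be the support functions of $K(r)$, $K'(r)$, $L$ in that direction. If $\tilde\phi(t)=\phi(t)$, the support functions of $Q'$ and $Q$ agree there.

Suppose instead that $\tilde\phi(t)>\phi(t)$. Every point of $K'$ at height $t$ lies on a segment from $K$ to $U$, hence on a segment from $K$ to $L\times\{b\}$. So for some $r<t$ we have $(b-t)\phi(r)+(t-r)\ell>(b-r)\phi(t)$. Since $\phi$ is concave,
$$\frac{\phi(t')-\phi(t)}{t'-t}\le\frac{\phi(t)-\phi(r)}{t-r}<\frac{\ell-\phi(t)}{b-t}.$$
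Thus $\phi(t')<(1-\kappa)\phi(t)+\kappa\ell$. In both cases the support function of $Q$ dominates that of $Q'$ or that of $K(t')$, which proves the inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{unit}, take $h=u_\lambda$, and write $f=h^p$. After a dilation as in \S\ref{norm},
$$\sup f=(1-\lambda)\sup f_0+\lambda\sup f_1=1 .$$
Then $f_i\le1/\theta$, so $|\Omega_i|\ge\theta^s$. One of $f_0,f_1$, say $f_1$, exceeds $1/2$ at some point $y$. Then $f\ge\theta/2$ on $(1-\lambda)\Omega_0+\lambda y$, so
\begin{equation}\label{fat}
|\{f\ge\theta/2\}|\ge\theta^{n+s}.
\end{equation}
For $0<t<b\le1$ define
$$K_b=\overline{\co}\{(x,r):x\in\Omega_\lambda,\ 0\le r\le\min\{f(x),b\}\},\qquad g_b(t)=|K_b(t)\setminus\{f>t\}| .$$
Since $\{\hat h^p>t\}\subset K_1(t)$,
\begin{equation}\label{goal}
\int(\hat h-h)\le s\int_0^1t^{s-1}g_1(t)\,dt .
\end{equation}
We use the notation of Proposition \ref{transport}.

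\medskip
\emph{Step 1: distributing the deficit among the heights.}
Fix the integer $k=\lfloor s\rfloor+1>s$. Fix a smooth, concave, non-decreasing function $\psi$ on $[0,\infty)$ that equals $t$ on $[0,1]$ and is constant on $[2,\infty)$. The function $W(t)=\psi(t)^kt^{-s}$ equals $t^{k-s}$ near $0$ and is a multiple of $t^{-s}$ near infinity. Hence, for $t>0$,
\begin{equation}\label{W}
t|W'(t)|+t^2|W''(t)|\le CW(t),\qquad \sum_{j\in\mathbb Z}W(2^jt)\le C .
\end{equation}
For $0<b\le1$ put $a=b/\theta$ and
$$D_b=\int he\,W(f/a),\qquad J=\int h\,W(f/a),\qquad J_i=\int u_i\,W(f_i/a).$$
By \eqref{W} and Proposition \ref{transport}(i), $D_b\le C\delta$, and in fact
\begin{equation}\label{sumD}
\sum_{j\ge0}D_{2^{-j}}\le C\delta .
\end{equation}
By \eqref{fat}, $J=a^s\int\psi(f/a)^k\ge cb^s$. So $D_b/J$ is as small as we wish provided that
\begin{equation}\label{range}
b^s\ge C_1\delta
\end{equation}
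with $C_1$ large. We assume $C_1\delta\le1$, so that $b=1$ is allowed.

\medskip
\emph{Step 2: the truncations are near extremizers.}
We claim that, under \eqref{range},
\begin{equation}\label{harm}
\frac J2\le J_i\le2J,\qquad (1-\lambda)\frac J{J_0}+\lambda\frac J{J_1}\le1+C\frac{D_b}J .
\end{equation}
On $\{\rho>0\}$ define
$$\alpha_0=(1-e)\frac{W(\xi f/a)}{W(f/a)},\qquad \alpha_1=(1-e)\frac{W(\eta f/a)}{W(f/a)},$$
and let $\alpha_i=0$ on the rest of $\Omega_\lambda$. By the push-forward property, $J_i=\int\alpha_i\,hW(f/a)$. We show that, a.e.\ in $\Omega_\lambda$,
\begin{equation}\label{alpha}
|\alpha_i-1|\le C\sqrt e,\qquad |(1-\lambda)\alpha_0+\lambda\alpha_1-1|\le Ce .
\end{equation}
By \eqref{MA}, $\alpha_0=\det DX\,\big(\psi(\xi f/a)/\psi(f/a)\big)^k$ on $\{\rho>0\}$. This is at most $C$, because $\psi(\xi t)\le\max\{1,\xi\}\psi(t)$. The same holds for $\alpha_1$. So \eqref{alpha} needs proof only where $e$ is below a small constant. There $\xi,\eta\in[1/2,2]$, and \eqref{W} gives
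$$\frac{W(\xi t)}{W(t)}=1+\frac{tW'(t)}{W(t)}(\xi-1)+O\big((\xi-1)^2\big)$$
uniformly in $t$, and likewise for $\eta$. Now \eqref{alpha} follows from Proposition \ref{transport}(iii).

Integrate \eqref{alpha} against the probability density $hW(f/a)/J$. The numbers $x_i=J_i/J-1$ then satisfy
$$x_i^2\le CD_b/J,\qquad |(1-\lambda)x_0+\lambda x_1|\le CD_b/J.$$
Since $(1+x)^{-1}\le1-x+2x^2$ for $|x|\le1/2$, we obtain \eqref{harm}.

\medskip
\emph{Step 3: the hull of one truncation.}
Let $\psi_a(t)=a\psi(t/a)$, and let $\omega_k$ be the measure of the unit ball of $\R^k$. Put $\ell_i=a^{s-k}/(\omega_kJ_i)$. Since $\int\psi_a(f_i)^k=a^{k-s}J_i$, the Borel sets
$$E_i=\{(x,y)\in\R^n\times\R^k:|y|<\psi_a(f_i(x))\}\times(0,\ell_i)$$
have measure one in $\R^{n+k+1}$. Their Minkowski combination is
$$S=\{(x,y):|y|<q(x)\}\times(0,\ell),\qquad q=\psi_a(f_0)\star\psi_a(f_1),\quad \ell=(1-\lambda)\ell_0+\lambda\ell_1 .$$
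The function $\psi_a$ is concave and non-decreasing, $\psi_a(t)\ge\min\{t,a\}$, and $b=\theta a$. Therefore
\begin{equation}\label{q}
\min\{f,b\}\le q\le\psi_a(f)\le f .
\end{equation}
By \eqref{q} and \eqref{harm}, $|S|\le\omega_ka^{k-s}J\ell\le1+CD_b/J$. Lemma \ref{sum} shows that $S$ is bounded, hence so are $\Omega_0,\Omega_1$, and that $|\overline{\co}\,S\setminus S|\le CD_b/J$.

Fix $y$ with $0<t=|y|<b$, and fix the last coordinate in $(0,\ell)$. By \eqref{q}, the corresponding section of $S$ is $\{f>t\}$, and that of $\overline{\co}\,S$ contains $K_b(t)$. Since $\ell\ge cb^{s-k}/J$, Fubini's theorem gives
\begin{equation}\label{one}
\int_0^bt^{k-1}g_b(t)\,dt\le Cb^{k-s}D_b\qquad\text{whenever \eqref{range} holds.}
\end{equation}

\medskip
\emph{Step 4: reassembling the hulls.}
Let $b_j=2^{-j}$, and let $j_*$ be the largest $j$ for which $b_j$ satisfies \eqref{range}, with $j_*=\infty$ if $\delta=0$. By \eqref{one}, for $j\le j_*$,
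$$G_j:=\frac1{b_j}\int_{b_j/4}^{b_j}g_{b_j}(t)\,dt\le Cb_j^{-s}D_{b_j}.$$
For $1\le i\le j_*$, the set $K_{b_{i-1}}$ is the convex hull of $K_{b_i}$ and $K_{b_{i-1}}\cap\{t\ge b_i\}$. Apply Lemma \ref{glue} and average over $t'\in(b_i/2,3b_i/4)$. This yields
$$g_{b_{i-1}}(t)-g_{b_i}(t)\le CG_{i-1}\qquad\text{for }0<t\le b_i/2 .$$
Summing, $g_1(t)\le g_{b_j}(t)+C\sum_{i<j}G_i$ for $t\le b_j/2$ and $j\le j_*$. Hence
$$\int_{b_j/4}^{b_j/2}t^{s-1}g_1(t)\,dt\le Cb_j^s\sum_{i\le j}G_i\le C\sum_{i\le j}2^{-(j-i)s}D_{b_i}.$$
By \eqref{sumD}, the sum of these integrals over $0\le j\le j_*$ is at most $C\delta$. The interval $(1/2,1)$ contributes at most $CG_0\le C\delta$ to \eqref{goal}.

If $\delta>0$, the interval $(0,b_{j_*}/4)$ remains. For $1/4<t<1/2$, convexity and Chebyshev's inequality give
$$2^{-n}|K_1(0)|\le|K_1(t)|\le g_1(t)+4^s(1+\delta).$$
Averaging in $t$, we find $|K_1(0)|\le C$. Since $g_1\le|K_1(0)|$, the remaining interval contributes at most $Cb_{j_*}^s\le C\delta$.

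We have proved that $\int\hat u_\lambda\le1+C\delta$. By Theorem \ref{bbl}, $\M_{1/N}(\int\hat u_0,\int\hat u_1;\lambda)\le1+C\delta$. Both integrals are at least $1$, so both are at most $1+C\delta$.
\end{proof}

\section{Proofs of Theorem \ref{general} and Theorem \ref{concave}}

Throughout this section $\eps=\delta^{1/(s+1)}$ and $\zeta=\delta^{1/N}$. In \S\ref{mid} and \S\ref{lam} the constants depend only on $n$ and $p$.

\subsection{Power concave functions at the midpoint}\label{mid}
Let $u_0,u_1$ be $p$-concave, assume \eqref{unit} with $\lambda=1/2$, and write $\Omega=\Omega_{1/2}$. Let $h$ be admissible with $\{h>0\}=\Omega$.

In the two proofs below we first put $\Omega$ in John position, and then apply Proposition \ref{transport}. With $v=Y-X$ we have $X=\mathrm{id}-v/2$ and $Y=\mathrm{id}+v/2$. Translating $u_0$ and $u_1$ by opposite vectors, we also arrange that $v$ has mean zero on $\frac12B$.

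The first lemma uses a trace estimate for the transport, in the spirit of \cite{FMP}.

\begin{lem}\label{trace}
For every measurable $G\subset\Omega$ on which $1/h$ is integrable,
$$A\le\frac C{|\Omega|}\bigg(|\Omega\setminus G|+\Big(\delta\int_G\frac1h\Big)^{1/2}\bigg).$$
\end{lem}

\begin{proof}
The statement is invariant under the linear changes of \S\ref{norm}. By the Cauchy--Schwarz inequality it suffices to prove $A\le C\kappa$, where $\kappa=\int_\Omega\sqrt e$. We may assume that $\kappa$ is small. Proposition \ref{transport}(ii) and the Poincar\'e inequality give
$$\int_\Omega|Dv|+\int_{\frac12B}|v|\le C\kappa .$$

Let $d$ be the distance to $\partial\Omega$ and $E=\{z\in\Omega:|v(z)|\ge d(z)\}$. Since $d\ge1/2$ on $\frac12B$, we have $|E\cap\frac12B|\le C\kappa$. For a unit vector $\nu$, let $r(\nu)\in[1,n]$ be the radial function of $\Omega$. Then
$$V(\nu):=\max_{1/4\le t\le r(\nu)}|v(t\nu)|\le4\int_{1/4}^{1/2}|v(t\nu)|\,dt+\int_{1/4}^{r(\nu)}|Dv(t\nu)|\,dt$$
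for a.e.\ $\nu$, so $\int_{S^{n-1}}V\le C\kappa$. By Lemma \ref{john}, $d(t\nu)\ge1-t/r(\nu)$. So the values $t\ge1/2$ with $t\nu\in E$ lie in an interval of length $nV(\nu)$. Hence $|E|\le C\kappa$.

The maps $X,Y$ send $\Omega\setminus E$ into $\Omega$. Up to null sets, $\Omega_0\subset X(\Omega)$ and $\Omega_1\subset Y(\Omega)$. Thus $|\Omega_i\setminus\Omega|\le2^n|E|$, and $|\Omega_0\cup\Omega_1|\le|\Omega|+C\kappa$. Proposition \ref{transport}(iv) gives $|\Omega_0|+|\Omega_1|\ge2|\Omega|-2\kappa$. It follows that $|\Omega_0\triangle\Omega_1|\le C\kappa$ and $\max_i|\Omega_i|\ge c$. Now apply \eqref{Asym}.
\end{proof}

\begin{prop}\label{midprop}
If $h=u_{1/2}$ and $\delta\le c$, then
\begin{enumerate}
\item[(a)] $|\Omega|-\M_{1/n}(|\Omega_0|,|\Omega_1|;\frac12)\le C\eps\min_i|\Omega_i|$;
\item[(b)] $H_0\le C\tilde d\,\zeta$;
\item[(c)] $A\le C\eps$ if $p<1$;
\item[(d)] $A\le C\sqrt\delta$ if $p\ge1$.
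\end{enumerate}
\end{prop}

\begin{proof}
We only use $\int h\le1+\delta$, so we may assume $\delta>0$. Lemma \ref{john} applies to $h$.

(a) This estimate is due to Ghilli and Salani; we include a short proof. Splitting $\Omega$ at $d=\eps$ gives $\int_\Omega e\le C\eps+C\eps^{-s}\delta\le C\eps$. By Proposition \ref{transport}(iv), $\sqrt{|\Omega_0||\Omega_1|}\ge|\Omega|-C\eps$. Since $|\Omega_i|\le2^n|\Omega|$, this also shows that $|\Omega_i|\ge c$ for both $i$, and (a) follows.

(b) Fix $z\in\Omega$, and let $m(t)$ be the mean of $v$ on $B_{z,t}$. Then $m(1)=0$ and $m(0^+)=v(z)$. For a.e.\ $t$,
$$|m'(t)|\le Ct^{-n}\int_{B_{z,t}}|Dv|\le C\Big(t^{-n}\int_{B_{z,t}}e\Big)^{1/2}\le C\min\{1,\sqrt\delta\,t^{-N/2}\}.$$
Since $N>2$, integration gives $|v(z)|\le C\zeta$.

Almost every point of $\Omega_0$ has the form $X(z)$ with $z\in\Omega$ and $Y(z)\in\Omega_1$, and symmetrically. As the sets are convex, $H(\Omega_0,\Omega_1)\le C\zeta$ and $\Omega_i\subset2nB$. Convexity then gives $|\Omega_0\triangle\Omega_1|\le C\zeta$. We return to the original coordinates by \eqref{H0}.

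(c) Take $G=\Omega\cap\{d>\eps\}$ in Lemma \ref{trace}. Since $s>1$, Lemma \ref{john} gives $\int_G1/h\le C\eps^{1-s}$. Finally $\delta\eps^{1-s}=\eps^2$.

(d) The argument in (c) would lose a logarithm at $p=1$, so we proceed differently. Since $p\ge1$, each $u_i$ is concave on $\Omega_i$, and $h$ satisfies \eqref{adm} with $1$ in place of $p$. In the rest of this proof, admissibility refers to the exponent $1$.

Apply Proposition \ref{fmp} to the convex sets $\{(x,t):|t|<u_i(x)/2\}$. Removing the vertical component of a translation can only increase their overlap. So, after translating $u_1$ and $h$,
$$\int\min\{u_0,u_1\}=1-\alpha,\qquad \int\max\{u_0,u_1\}=1+\alpha,\qquad 0\le\alpha\le C\sqrt\delta .$$
Because $u_0$ is concave, $\max\{u_0,h\}$ is admissible for the pair $u_0,\max\{u_0,u_1\}$. Likewise $\min\{u_0,h\}$ is admissible for the pair $u_0,\min\{u_0,u_1\}$. Theorem \ref{bbl} for the first pair gives $\int\max\{u_0,h\}\ge\sqrt{1+\alpha}$. Therefore
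$$\int\min\{u_0,h\}\le2+\delta-\sqrt{1+\alpha}\le\sqrt{1-\alpha}+\delta+\alpha^2 .$$
Inequality \eqref{bonn} for the second pair gives
$$\int\min\{u_0,h\}\ge\sqrt{1-\alpha}\ \frac{\beta+\beta^{-1}}2,\qquad \beta=\Big(\frac{(1-\alpha)|\Omega_0|}{|\Omega_0\cap\Omega_1|}\Big)^{1/2}.$$
So $\beta+\beta^{-1}-2\le C\delta$, and $|\beta-1|\le C\sqrt\delta$. Thus $|\Omega_0\setminus\Omega_1|\le C\sqrt\delta\,|\Omega_0\cap\Omega_1|$. Exchange the indices and apply \eqref{Asym}.
\end{proof}

\subsection{Proof of Theorem \ref{concave}}\label{lam}
Assume \eqref{unit}, $h=u_\lambda$ and, by symmetry, $\lambda=\theta\le1/2$. Since $A\le2$ and $H_0\le2\tilde d$, we may suppose that $\delta\le c\theta$.

We pass to the midpoint as in \cite{BD}. Let $\delta'=\int u_{1/2}-1$. If $\lambda<1/2$, the concavity of $f_0$ shows that $u_\lambda$ is admissible for $u_0,u_{1/2}$ with parameter $2\lambda$. So in all cases
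\begin{equation}\label{half}
(1+\delta)^{1/N}\ge1-2\lambda+2\lambda(1+\delta')^{1/N}.
\end{equation}
Hence $1+\delta'\le(1+\frac\delta{2\lambda N})^N\le\exp(\frac\delta{2\lambda})$, and $\delta'\le\delta/\theta$. Now \eqref{conc1} follows from Proposition \ref{midprop}(b)--(d).

For \eqref{conc2}, let $V_j$ be the mixed volume of $n-j$ copies of $\overline{\Omega_0}$ and $j$ copies of $\overline{\Omega_1}$. Then
$$|\Omega_t|-\M_{1/n}(|\Omega_0|,|\Omega_1|;t)=\sum_{j=1}^{n-1}\binom nj(1-t)^{n-j}t^j\Big(V_j-|\Omega_0|^{1-\frac jn}|\Omega_1|^{\frac jn}\Big).$$
Each term is non-negative by the Alexandrov--Fenchel inequalities \cite{Sch}. So the value at $t=\theta$ is at most $2^n\theta$ times the value at $t=1/2$. Proposition \ref{midprop}(a) completes the proof.\qed

\subsection{The estimates of Theorem \ref{general}}
Assume \eqref{unit}; constants may now depend on $\theta$. By Theorem \ref{main}, the triple $\hat u_0,\hat u_1,\hat u_\lambda$ has deficit at most $C\delta$. Also $1\le\int\hat u_i\le1+C\delta$, so the value of $\theta$ for this triple is at least half the original one. By Theorem \ref{concave}, the estimates \eqref{vol}--\eqref{haus} hold with $P_i=\co\Omega_i$ in place of $\Omega_i$. Note that $\co\Omega_\lambda=(1-\lambda)P_0+\lambda P_1$, and that passing to convex hulls does not increase $\tilde d$.

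It remains to compare $\Omega_i$ with $P_i$. Put $P_i$ in John position. By Theorem \ref{main},
$$\int_{P_i\setminus\Omega_i}\hat u_i\le C\delta .$$
Lemma \ref{john} gives $|P_i\setminus\Omega_i|\le C\eps+C\eps^{-s}\delta\le C\eps$. It also gives $\int_{B_{z,t}}\hat u_i\ge ct^N$ for $z\in P_i$. So $B_{z,t}$ meets $\Omega_i$ when $C\zeta<t\le1$, and $H(\Omega_i,P_i)\le C\zeta$. (If $\delta=0$, both quantities vanish.) Since $\eps\le\zeta$, \eqref{Asym} and \eqref{H0} give, in the original coordinates,
$$|P_i|\le(1+C\eps)|\Omega_i|,\qquad A(\Omega_i,P_i)\le C\eps,\qquad H_0(\Omega_i,P_i)\le C\tilde d\,\zeta .$$
The first bound yields \eqref{vol}. The other two yield \eqref{asym} and \eqref{haus} by the triangle inequality.\qed

\subsection{Optimality of the exponents}
Let $r>0$ be small. In the first two examples
$$\Omega_1=(-1,1)^n,\qquad h=u_1=(1-\max_j|x_j|)_+^s,\qquad u_0=u_1\chi_{\Omega_0},$$
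with $\Omega_0\subset\Omega_1$ convex. These functions are $p$-concave, and $\delta\le C\int_{\Omega_1\setminus\Omega_0}u_1$. The function $h$ is admissible for every $\lambda$, so $\lambda_*$ can be held at any prescribed value.

\smallskip
(1) Let $\Omega_0=\Omega_1\cap\{x_1<1-r(1+x_2)\}$. Then $\delta\le Cr^{s+1}$, and
$$|\Omega_0|=2^n-2^{n-1}r,\qquad |\Omega_\lambda|=2^n-2^{n-1}(1-\lambda)^2r .$$
Since $\M_{1/n}\le\M_1$, we get $|\Omega_\lambda|-\M_{1/n}(|\Omega_0|,|\Omega_1|;\lambda)\ge2^{n-1}\lambda(1-\lambda)r$. Moreover $A\ge cr$. Indeed, a homothetic copy of $\Omega_1$ close to $\Omega_0$ has a facet $\{x_1=b\}$ next to the slanted facet of $\Omega_0$, and $\int_{-1/2}^{1/2}|1-r(1+t)-b|\,dt\ge r/4$ for every $b$. So the exponent in \eqref{vol} is optimal, and the one in \eqref{asym} cannot be less than $1+1/p$.

\smallskip
(2) Let $\Omega_0=\Omega_1\cap\{x_1+\dots+x_n<n-r\}$. Then $\delta\le Cr^{n+s}$ and $H(\Omega_0,\Omega_1)=r/\sqrt n$. The measures and centroids differ by $O(r^n)=o(r)$, so $H_0\ge cr$. Thus the exponent in \eqref{haus} is optimal.

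\smallskip
(3) Let $u_0,u_1,h$ be the characteristic functions of $\Omega_0,\Omega_1,\Omega_\lambda$ for the standard pair of boxes
$$\Omega_0=(0,1+r)\times(0,1)^{n-1},\qquad \Omega_1=(0,1)\times(0,1+r)\times(0,1)^{n-2}.$$
Then $\delta\le\lambda(1-\lambda)r^2$ and $A=2r/(1+r)$. So the exponent in \eqref{asym} cannot be less than $2$. This completes the proof of Theorem \ref{general}.\qed

\section{An application to torsional rigidity}

We use two known facts about the torsion functions of bounded convex domains. They are $\frac12$-concave \cite{Ke}. Moreover, the torsion function of $\Omega_\lambda$ is admissible, with $p=1/2$, for those of $\Omega_0$ and $\Omega_1$ \cite{Bo2,Co}; see also \cite[\S6]{GS}.

\begin{proof}[Proof of Theorem \ref{torsion}]
The estimate involving $H_0$ is Theorem \ref{concave} with $p=1/2$. For $A$ that theorem gives the exponent $3$, which we now improve.

The rescaling $u\mapsto r^{-2}u(r\,\cdot)$ takes torsion functions to torsion functions, so we may assume \eqref{unit} and $\lambda=\theta$. Since $\Omega_\lambda=(1-2\lambda)\Omega_0+2\lambda\Omega_{1/2}$, Borell's inequality gives \eqref{half} with $\delta'=\tau(\Omega_{1/2})-1$. So it suffices to treat $\lambda=1/2$ and $\tau(\Omega)\le1+\delta$, where $\Omega=\Omega_{1/2}$ and $\delta>0$ is small.

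Let $h$ be the torsion function of $\Omega$, $R$ its inradius and $P$ its perimeter. Let $\Omega^t$ be the set of points of $\Omega$ at distance more than $t$ from $\partial\Omega$. We have $PR\le n|\Omega|$. The set $\Omega$ lies in a slab of width $CR$, so $h\le CR^2$ by comparison. In particular $1\le CR^2|\Omega|$.

We next bound $h$ from below by a rolling ball argument, as in \cite{McM}. Let $0<t<r<R$ and $y\in\partial\Omega^r$. The ball $y+rB\subset\Omega$ touches $\partial\Omega$ at a point $y'$. Let $x$ be the point of $[y,y']$ at distance $t$ from $y'$. Then $x\in\partial\Omega^t$, and $y$ is the point of $\overline{\Omega^r}$ nearest to $x$. Comparison with the torsion function of the ball gives
$$h(x)\ge\frac{r^2-(r-t)^2}n\ge\frac{rt}n .$$
Thus the nearest point projection, which is $1$-Lipschitz, maps $\partial\Omega^t\cap\{h\ge rt/n\}$ onto $\partial\Omega^r$. The perimeter of $\Omega^r$ is at least $(1-r/R)^{n-1}P$, since $\Omega^r$ contains a translate of $(1-r/R)\Omega$. The perimeter of $\Omega^t$ is at most $P$. Hence
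$$\mathcal H^{n-1}\big(\partial\Omega^t\cap\{h<rt/n\}\big)\le nPr/R .$$
Also $h\ge t^2/n$ on $\partial\Omega^t$. The layer cake formula gives
$$\int_{\partial\Omega^t}\frac{d\mathcal H^{n-1}}h\le\frac{nP}{Rt}+\int_t^R\frac{nPr}R\,\frac n{tr^2}\,dr=\frac{nP}{Rt}\Big(1+n\log\frac Rt\Big).$$
Take $G=\Omega^{\delta R}$. By the coarea formula, $|\Omega\setminus G|\le n\delta|\Omega|$ and
$$\int_G\frac1h\le C\,\frac PR\log^2\frac1\delta\le C|\Omega|^2\log^2\frac1\delta .$$
Lemma \ref{trace} yields $A\le C\sqrt\delta\log(1/\delta)$. In particular $A\le C\delta^{1/4}$, so $\log(1/\delta)\le C\log(4/A)$ when $A>0$. Therefore $\delta\ge cA^2/\log^2(4/A)$.
\end{proof}

\end{document}
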